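\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\IS}{\mathrm{IS}}
\newcommand{\GTE}{\mathrm{GTE}}
\newcommand{\se}{\mathrm{se}}
\DeclareMathOperator{\Var}{Var}

\title{Relay Rollouts: Root-$n$ and Minimax Estimation of Flywheel Effects under Arbitrary Heterogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
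A sharing feature acts through cascades, so its value at full launch depends on long chains of users who all have it. The existing estimator for this flywheel effect is known to be consistent only when all users and contents share one downstream sharing rate, and its inference theory covers only A/A tests. We remove both restrictions with a new experiment, the relay rollout. The feature is passed down each cascade for a random number of hops, and a user who receives it keeps it. Recipients who just miss the feature supply weights that exactly undo the contamination of the control arm, although the treatment probabilities are unknown. In a Hawkes sharing model with $n$ users, reproduction number at most $c<1$ and at most $B$ expected views per user, the resulting estimator of the global treatment effect is unbiased and root-$n$ consistent on every network. Under a tail condition implied by the existing assumptions, we prove a central limit theorem for A/B tests and construct valid confidence intervals. Both extend to the reactivation rate and every other bounded metric of a user's share-induced views. Finally, we prove a matching lower bound over all estimators and all adaptive designs that never withdraw the feature. As $n\to\infty$ and then $c\to1$, the minimax mean squared error is $(1+o(1))B^2/\{n(1-c)^4\}$, and the relay rollout attains it, including the constant.
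\end{abstract}

\section{Introduction}
\label{sec:intro}

Online platforms grow in part because their users bring one another back. A shared item draws a recipient in, the recipient shares in turn, and engagement accumulates over many rounds. Cheng, Li, Wang and Si \cite{cheng} call this the \textbf{flywheel effect}. Before launching a new sharing feature, a platform wants to know its global treatment effect (GTE): the change in share-induced engagement when everybody has the feature rather than nobody.

Cheng et al.\ model sharing by a multivariate Hawkes process and correct a Bernoulli A/B test with a geometric multiplier. Their analysis leaves three questions open. Consistency is proved only when the downstream sharing rate is the same for every user and content. Asymptotic normality is proved only when treatment and control coincide. Their estimator of the reactivation rate is heuristic, and it is biased in their simulations.

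The underlying obstacle is the design. When users are assigned in advance, a long chain of senders rarely lies in a single arm, and without homogeneity short chains do not determine long ones. If the flywheel is strong, no estimator can then achieve the root-$n$ rate (Proposition~\ref{prop:static}). One could randomize whole cascades instead, but a user's interface would then flip back and forth from one view to the next. We impose the usual constraint of a staggered rollout: a user may be given the feature at any time, and it is never taken away.

Under this constraint it is natural to let the feature follow the shares. This keeps treated cascades intact, but it damages the control arm. The users who get switched are those who receive many shares, and their probability of being switched depends on the unknown network. We show that stopping the spread at a random depth solves this problem exactly, and that the resulting procedure cannot be improved when the flywheel is strong. Our contributions are the following.

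\textbf{1. A design that follows the cascade.} In the \emph{relay rollout}, each cascade carries the feature for a random number of hops with a harmonic tail. The design needs no information about the network, switches each user at most once, and can treat an arbitrarily small fraction of the platform.

\textbf{2. Unbiased root-$n$ estimation without homogeneity.} We give a closed-form estimator computed from attribution logs. It is unbiased by the randomization alone, and its variance is $O(1/n)$ throughout the subcritical regime, with explicit finite-sample constants (Theorem~\ref{thm:upper}).

\textbf{3. Inference for A/B tests and for reactivation.} We prove asymptotic normality for treatment effects of any size and give asymptotically valid confidence intervals (Theorem~\ref{thm:clt}). The same conclusions hold for the reactivation rate (Theorem~\ref{thm:ra}).

\textbf{4. The minimax risk of adaptive rollouts.} We determine the best mean squared error over all adaptive rollouts and all estimators, with its exact leading constant as the reproduction number tends to one (Theorem~\ref{thm:minimax}). The proof shows that any root-$n$ design must withhold the feature from some recipients at every depth, and that this forces the harmonic tail.

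Section~\ref{sec:lit} discusses earlier work, and Section~\ref{sec:model} sets up the model. Section~\ref{sec:design} gives the design and the estimator. Sections~\ref{sec:inference} and~\ref{sec:ra} treat inference and reactivation, and Section~\ref{sec:minimax} establishes optimality. All proofs are in Appendix~\ref{sec:proofs}.

\section{Literature Review}
\label{sec:lit}

We group the related work by the problem studied and by the tools that we borrow.

\noindent\textbf{Experiments on Sharing.} The closest paper is \cite{cheng}, whose model and estimands we adopt. Jeunen \cite{jeunen} earlier derived a geometric correction for sharing chains with a state-independent continuation probability. The Differences-in-Q's estimator of Farias et al.\ \cite{farias} allows heterogeneous dynamics, with a bias of second order in the size of the intervention. Fatemi et al.\ \cite{fatemi} reduce interference by extending assignments from known cascade seeds to their multi-hop neighbors on a known graph. In our design the assignment instead follows realized shares during the experiment.

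\noindent\textbf{Network Interference and Rollouts.} Exposure mappings and cluster randomization \cite{aronow,ugander} use the network to compute or enlarge exposure probabilities. Cortez et al.\ \cite{cortez} showed that staggered rollouts can replace knowledge of the network when outcomes are low-degree polynomials of the assignment. Cascades have unbounded degree. Kandiros et al.\ \cite{kandiros} and Karwa and Airoldi \cite{karwa} develop minimax theory over designs and estimators when a single assignment vector is drawn. Our lower bound also covers designs that react to every observed event. Adaptive designs under unknown interference have been studied for policy learning, with regret as the criterion \cite{gleich}.

\noindent\textbf{Statistical Tools.} Our treated-arm estimator combines randomized truncation of a series \cite{rhee} with augmented inverse probability weighting \cite{robins}. The control-arm weights are related to weighting for censoring, and the idea of logging would-be exposures appears in ghost ads \cite{ghost}. The alternating weights for reactivation are in the spirit of Good and Toulmin \cite{good}. Our central limit theorem adapts a neighborhood-resampling Stein coupling used for sparse random graphs \cite{chen,barbour}.

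\section{A Framework of Content Sharing under Rollouts}
\label{sec:model}

We use the cluster representation \cite{hawkes} of the Hawkes model of \cite{cheng}, and then define the estimand and the admissible experiments.

\subsection{Hawkes Process with Two Versions}

There are $n$ users. A \emph{view} $v$ has a viewer $i(v)$, a time $t(v)$ and a content. Discovery views, which we call \emph{roots}, form a Poisson process on a bounded time window, with intensity $\mu_{ik}(t)$ for user $i$ and content $k$. Each view is displayed in one of two versions, treatment $T$ or control $C$. Given its version, a view generates a Poisson process of later share-induced views, its \emph{children}, independently of everything else. The log records every view with its version and its parent, until all cascades have ended.

In \cite{cheng}, a view of content $k$ by user $i$ in version $a$ has a Poisson number of children at user $j$. The mean is $d^{d,a}_{ijk}$ for a root and $d^{s,a}_{ijk}$ otherwise, and the lags have density $\omega_{ijk}$. Our lower bounds use only models of this form, with at most two contents. Our upper bounds allow more: the offspring intensity may also vary with time, and a view may lead to shares of other contents.

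We give every view two independent potential sets of children, one for each version. For a root $r$, let $\cT_r^a$ be the tree obtained by using version $a$ throughout. The forest $\cF^a=\bigcup_r\cT^a_r$ is what the platform would see under global regime $a$. Write $|v|$ for the depth of $v$, with roots at depth $0$, and define
\[
\lambda^a_{jd}:=\E\,\#\{v\in\cF^a: i(v)=j,\ |v|=d\}.
\]

\begin{assumption}[Stability]\label{as:stable}
There are constants $c\in(0,1)$ and $B>0$ such that, for $a\in\{T,C\}$:
\begin{enumerate}
\item every view has at most $c$ children in expectation under version $a$;
\item $\sum_{d\ge0}\lambda^a_{jd}\le B$ for every user $j$.
\end{enumerate}
\end{assumption}

We write $\mathcal P_n(c,B)$ for the class of models that satisfy Assumption~\ref{as:stable}, on any given set of at least two contents. The two versions need not be related in any way. For inference we add a tail condition.

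\begin{assumption}[Depth tail]\label{as:tail}
There are constants $\beta>0$ and $B_1<\infty$ such that $\sum_{d\ge0}e^{\beta d}\lambda^a_{jd}\le B_1$ for all $j$ and $a\in\{T,C\}$.
\end{assumption}

Both assumptions follow from the boundedness conditions of \cite{cheng}, without their homogeneity assumption.

\begin{proposition}[Relation to earlier conditions]\label{prop:implied}
Let $w_{ik}=\int\mu_{ik}(t)\,dt$. Suppose, as in \cite[Assumption 1(1)--(2)]{cheng}, that under each version and for all $i,j,k$,
\[
\sum_k w_{ik}\le B_0,\quad \sum_{i,k}w_{ik}d^d_{ijk}\le B_0,\quad
\sum_j\max\{d^d_{ijk},d^s_{ijk}\}\le c,\quad \sum_i\max_k d^s_{ijk}\le c .
\]
Then Assumption~\ref{as:stable} holds with $B=B_0+B_0/(1-c)$, and Assumption~\ref{as:tail} holds for every $\beta<\log(1/c)$.
\end{proposition}

\subsection{The Global Treatment Effect and Rollout Designs}

Following \cite{cheng}, the impact of sharing and its global treatment effect are
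\[
\IS^a:=\frac1n\,\E\,\#\{v\in\cF^a:|v|\ge1\},\qquad \GTE:=\IS^T-\IS^C .
\]

A \emph{rollout} starts with every user in $C$ and may switch users to $T$, but never back. Its decisions may depend on external randomness and on the log so far, including the view that is about to be displayed. It may use $n$, $c$ and $B$, but it does not know the model. A \emph{static} design is a rollout that makes all its switches at time zero. Bernoulli and cluster randomization are examples.

The next elementary bound is our benchmark. Similar slow rates arise in off-policy evaluation with hidden states \cite{hu}.

\begin{proposition}[Static designs]\label{prop:static}
There is $\kappa=\kappa(c,B)>0$ such that, for all large $n$, every static design and every estimator $\widehat\tau$ satisfy
\[
\sup_{\mathcal P_n(c,B)}\E(\widehat\tau-\GTE)^2\ \ge\ \kappa\,\frac{n^{-2\log(1/c)/\log(2/c)}}{\log^2n}.
\]
\end{proposition}

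The bound rules out the root-$n$ rate when $c>1/2$, and its exponent tends to zero as $c\to1$.

\section{Relay Rollouts and Estimators}
\label{sec:design}

\subsection{Relay Experiment}

Fix $\eps\in(0,1]$. When a root $r$ occurs, draw an independent \emph{hop budget} $L_r\in\{0,1,2,\dots\}$ with
\begin{equation}\label{eq:budget}
\PP(L_r\ge\ell)=s_\ell:=\frac{\eps}{\eps+\ell}.
\end{equation}
Whenever a view of depth less than $L_r$ occurs in the cascade of $r$, switch its viewer to $T$ before displaying it. No other view switches anyone, even if its viewer already has the feature. To implement the design, it suffices to attach the remaining budget to each shared link.

By induction on depth, the observed cascade of $r$ agrees with $\cT^T_r$ at depths $0,\dots,L_r$. Hence the views that switch users are exactly
\begin{equation}\label{eq:switch}
\bigcup_r\{u\in\cT^T_r:|u|<L_r\}.
\end{equation}
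In particular, any given user is switched with probability at most $s_1B\le\eps B$. We call an observed view of depth exactly $L_r$ in the cascade of $r$ a \emph{near miss}, since one more hop would have switched its viewer. A root with $L_r=0$ is a near miss.

\subsection{Estimation}

\paragraph{Treatment arm.} Let $Z_{r\ell}$ be the number of views of depth $\ell$ in $\cT^T_r$. It is observed for $\ell\le L_r$. Every share-induced view has one parent, which gives the flow-balance identity
\begin{equation}\label{eq:flow}
\sum_{\ell\ge1}Z_{r\ell}=\frac1{1-c}\Big\{c+\sum_{\ell\ge0}(Z_{r,\ell+1}-cZ_{r\ell})\Big\}.
\end{equation}
The term $c/(1-c)$ is a geometric amplification as in \cite{cheng,jeunen}, and the sum corrects it for heterogeneity. We weight the observed corrections and set
\begin{equation}\label{eq:IST}
\widehat S_r:=\frac1{1-c}\Big\{c+\sum_{\ell=0}^{L_r-1}\frac{Z_{r,\ell+1}-cZ_{r\ell}}{s_{\ell+1}}\Big\},
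\qquad \widehat\IS^T:=\frac1n\sum_r\widehat S_r .
\end{equation}

\paragraph{Control arm.} Call a finite nonempty set of views \emph{closed} if it contains all ancestors of its members. A view $u$ \emph{touches} a set $P$ if $i(u)=i(v)$ and $t(u)\le t(v)$ for some $v\in P$. For closed $P\subseteq\cF^C$, let $\mathcal N(P)$ be the set of roots whose cascade contains a near miss that touches $P$. Define
\begin{equation}\label{eq:weight}
X^C(P):=\one\{\text{every view of $P$ occurs and is displayed in }C\}\prod_{r\in\mathcal N(P)}(L_r+1+\eps).
\end{equation}
The factor is the reciprocal of $\PP(L_r=d\mid L_r\ge d)$ at $d=L_r$. A near miss thus stands in for the similar cascades that had budget left and spoiled a control chain.

Let $P_v$ be the set of strict ancestors of $v$. Our estimators are
\begin{equation}\label{eq:ISC}
\widehat\IS^C:=\frac1n\sum_{v\in\cF^C,\ |v|\ge1}X^C(P_v),\qquad
\widehat\GTE:=\widehat\IS^T-\widehat\IS^C .
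\end{equation}
The nonzero terms come from logged views whose strict ancestors were all displayed in $C$, so the sum can be computed from the log.

To analyze the weights, let $D_r(P)$ be the least depth of a view of $\cT^T_r$ that touches $P$, with $D_r(P)=\infty$ if there is none. Put $w_\infty\equiv1$ and
\[
w_d(L):=\one\{L<d\}+(d+1+\eps)\one\{L=d\}.
\]

\begin{proposition}[Near-miss identity]\label{prop:weights}
For closed $P,P'\subseteq\cF^C$, we have $X^C(P)=\prod_r w_{D_r(P)}(L_r)$ and
\[
\E[X^C(P)\mid\cF^T,\cF^C]=1,\qquad
\E[X^C(P)X^C(P')\mid\cF^T,\cF^C]=(1+\eps)^{K(P,P')},
\]
where $K(P,P'):=\#\{r:D_r(P)=D_r(P')<\infty\}$.
\end{proposition}

This is the reason for the law \eqref{eq:budget}. Each treated cascade that can reach $P$ multiplies the second moment by exactly $1+\eps$. The factor depends neither on the depth at which the cascade arrives nor on how often it touches $P$.

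\subsection{Unbiasedness and Root-$n$ Consistency}

\begin{theorem}[Finite-sample guarantee]\label{thm:upper}
Suppose that Assumption~\ref{as:stable} holds, and let $\eps\in(0,1]$. For $a\in\{T,C\}$,
\begin{equation}\label{eq:unbiased}
\E[\widehat\IS^a\mid\cF^T,\cF^C]=\frac1n\#\{v\in\cF^a:|v|\ge1\},
\end{equation}
and therefore $\E\,\widehat\GTE=\GTE$. If $ce^{\eps B}<1$, then for every $n$,
\[
n\Var(\widehat\IS^T)\le\frac{B}{(1-c)^2}+\frac{cB}{\eps(1-c)^3},\qquad
n\Var(\widehat\IS^C)\le\frac{B}{(1-ce^{\eps B})^2}\Big(2+2\eps B+\frac{\eps B^2}{1-c}\Big).
\]
In particular, for $B\ge1$ and $\eps=(1-c)/(2B)$,
\[
\E(\widehat\GTE-\GTE)^2\le\frac{30B^2}{n(1-c)^4}.
\]
\end{theorem}

Identity \eqref{eq:unbiased} uses only the randomness of the budgets. It holds for arbitrary finite potential forests, Poisson or not, and for any value in $[0,1)$ used in place of $c$ in \eqref{eq:IST}. A wrong guess of $c$ or $B$ therefore causes no bias.

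\section{Inference Procedure}
\label{sec:inference}

In this section, we construct confidence intervals that are valid whatever the size of the treatment effect. The estimator $\widehat\IS^T$ is a sum over a Poisson process, so we estimate its variance by $\widehat V^T:=n^{-2}\sum_r\widehat S_r^2$.

The control weights are dependent, because one cascade can touch many control chains. We state the variance estimator in a general form that Section~\ref{sec:ra} will reuse. For an estimator $n^{-1}\sum_I\xi_IX^a(P_I)$ with coefficients $\xi_I$ and closed sets $P_I$, define
\begin{equation}\label{eq:Vhat}
\widehat V^a:=\frac1{n^2}\sum_{I,J}\xi_I\xi_J\Big\{X^a(P_I)X^a(P_J)-\one\{P_I\cap P_J=\emptyset\}\,X^a(P_I\cup P_J)\Big\}.
\end{equation}
For $\widehat\IS^C$, the index $I$ runs over the share-induced views of $\cF^C$, and $\xi_I=1$. Only observed pairs that share a root or a near-miss cascade contribute. Let
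\begin{equation}\label{eq:se}
\se^2:=\Var(\widehat\GTE),\qquad \widehat\se:=(\widehat V^T)_+^{1/2}+(\widehat V^C)_+^{1/2}.
\end{equation}

\begin{theorem}[Asymptotic normality under A/B tests]\label{thm:clt}
Consider any sequence of models that satisfy Assumptions~\ref{as:stable} and~\ref{as:tail} with constants independent of $n$. Fix $\eps\in(0,1]$ with $ce^{\eps B}<1$. Then, for $a\in\{T,C\}$,
\[
\E\,\widehat V^a=\Var(\widehat\IS^a),\qquad n\{\widehat V^a-\Var(\widehat\IS^a)\}\xrightarrow{p}0 .
\]
If $\liminf_n n\,\se^2>0$, then
\[
\frac{\widehat\GTE-\GTE}{\se}\xrightarrow{d}\mathcal N(0,1),\qquad
\liminf_{n\to\infty}\PP\big(|\widehat\GTE-\GTE|\le \Phi^{-1}(1-\alpha/2)\,\widehat\se\big)\ge1-\alpha ,
\]
where $\Phi$ is the standard normal distribution function and $\alpha\in(0,1)$.
\end{theorem}

The interval can be conservative. The covariance between the arms involves chains that cannot be observed together, and \eqref{eq:se} replaces it by its Cauchy--Schwarz bound. Algorithm~\ref{alg} collects the steps.

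\begin{algorithm}[t]
\caption{Relay rollout, estimation and inference}\label{alg}
\KwIn{Bounds $c$ and $B$; a parameter $\eps\in(0,1]$ with $ce^{\eps B}<1$; a level $\alpha$.}
\textbf{1. Rollout.} Draw $L_r$ from \eqref{eq:budget} at each root. Permanently switch the viewers at depths less than $L_r$, and log the near misses.

\textbf{2. Treatment arm.} Compute $\widehat S_r$ and $\widehat\IS^T$ by \eqref{eq:IST}.

\textbf{3. Control arm.} Weight each view with an all-control ancestry by \eqref{eq:weight}, and compute $\widehat\IS^C$ by \eqref{eq:ISC}.

\textbf{4. Standard error.} Compute $\widehat\se$ by \eqref{eq:se}.

\KwOut{$\widehat\GTE\pm\Phi^{-1}(1-\alpha/2)\,\widehat\se$}
\end{algorithm}

\section{Extension to Reactivation Rate}
\label{sec:ra}

The reactivation rate is the expected fraction of users with at least one share-induced view. More generally, let $f_j$ be a known function of the times and contents of the share-induced views of user $j$, with $|f_j|\le1$ and $f_j(\emptyset)=0$. Let $\mathrm{RA}^a$ be the expectation of $n^{-1}\sum_jf_j$ under global regime $a$, and set $\GTE^{\mathrm{ra}}:=\mathrm{RA}^T-\mathrm{RA}^C$.

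We expand $f_j$ over the cascades that reach $j$. Let $R^a_j$ be the set of roots $r$ for which $\cT^a_r$ contains a share-induced view by $j$. For $S\subseteq R^a_j$, write $f^a_j(S)$ for the value of $f_j$ when only the trees of $S$ are kept, and put
\[
\xi^a_j(S):=\sum_{S'\subseteq S}(-1)^{|S\setminus S'|}f^a_j(S'),\qquad P^a_S:=\bigcup_{r\in S}\cT^a_r .
\]
For the reactivation rate, $\xi^a_j(S)=(-1)^{|S|+1}$ when $S\ne\emptyset$. For closed $P\subseteq\cF^T$, define
\[
X^T(P):=\prod_{\text{roots }r\in P}\frac{\one\{L_r>h_r\}}{s_{h_r+1}},\qquad h_r:=\max\{|v|:v\in P\cap\cT^T_r\}.
\]
The estimator is
\begin{equation}\label{eq:RA}
\widehat{\mathrm{RA}}^a:=\frac1n\sum_{j=1}^n\ \sum_{\emptyset\ne S\subseteq R^a_j}\xi^a_j(S)\,X^a(P^a_S),\qquad
\widehat\GTE^{\mathrm{ra}}:=\widehat{\mathrm{RA}}^T-\widehat{\mathrm{RA}}^C .
\end{equation}
A term is nonzero only if all of its cascades were observed in full under version $a$, so \eqref{eq:RA} can be computed from the log.

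\begin{theorem}[Nonlinear metrics]\label{thm:ra}
Under Assumption~\ref{as:stable}, $\widehat\GTE^{\mathrm{ra}}$ is unbiased for $\GTE^{\mathrm{ra}}$. Suppose that Assumption~\ref{as:tail} also holds. Then there is $\eps_0=\eps_0(c,\beta,B_1)>0$ such that, for each fixed $\eps\le\eps_0$, we have $\Var(\widehat\GTE^{\mathrm{ra}})=O(1/n)$, uniformly over models and metrics. Moreover, all conclusions of Theorem~\ref{thm:clt} hold for \eqref{eq:RA}, with \eqref{eq:Vhat} as the variance estimator in both arms.
\end{theorem}

The constant in this variance bound grows exponentially in a power of $1/\eps$, and we do not claim that it is optimal.

\section{Minimax Optimality}
\label{sec:minimax}

We return to the impact of sharing and ask whether another experiment could do better. Define
\[
\mathcal R_n(c,B):=\inf_{\text{rollouts}}\ \inf_{\widehat\tau}\ \sup_{\mathcal P_n(c,B)}\E(\widehat\tau-\GTE)^2 .
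\]
The rollout may be arbitrarily adaptive. The estimator may be any function, biased or not, of the log and the design's randomness.

\begin{theorem}[Minimax risk of adaptive rollouts]\label{thm:minimax}
For every $B>0$,
\begin{equation}\label{eq:minimax}
\lim_{c\uparrow1}\,(1-c)^4\liminf_{n\to\infty}n\mathcal R_n(c,B)
=\lim_{c\uparrow1}\,(1-c)^4\sup_{n}n\mathcal R_n(c,B)=B^2 .
\end{equation}
This limit is attained by $\widehat\GTE$ under the relay rollout with $\eps=(1-\sqrt{1-c})\log(1/c)/B$. Moreover, for every fixed $c\in(0,1)$,
\begin{equation}\label{eq:lower}
\liminf_{n\to\infty}n\mathcal R_n(c,B)\ge\frac{B^2}{1-c}\sum_{\ell\ge1}\frac{c^\ell}{z_\ell},
\end{equation}
where $z_0=B$ and $z_{\ell+1}=z_\ell-(1-e^{-z_\ell})^2/\{1-e^{-z_\ell}+(1-c)/c\}$.
\end{theorem}

The lower bound expresses a conflict between the two arms. To learn about treated cascades, a design must switch the users they reach. If it switches nearly all of them, then users of that hidden kind almost disappear from the control arm, and the value of long control chains cannot be recovered at the root-$n$ rate. The design must therefore hold some of them out at every depth. In the hardest models, this caps the fraction of the depth-$\ell$ traffic that can stay treated at about $(1-c)/(B\ell)$, which is the profile \eqref{eq:budget}.

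For comparison, suppose that the version could change freely from view to view. Giving each cascade a fair coin would then have mean squared error at most $4B/\{n(1-c)^2\}$, by \eqref{eq:size2} below. Never withdrawing the feature thus costs at least two powers of $1/(1-c)$, but nothing in the exponent of $n$.

\paragraph{Scope.} The relay rollout requires assignment in real time, and the model assumes that the feature takes effect as soon as it is displayed. As in \cite{cheng}, distinct cascades interact only through the assignment, so a user's propensity to share does not saturate. Our results are theoretical, and we report no simulation or field study.

\begin{thebibliography}{99}\small
\bibitem{cheng} W. Cheng, Y. Li, Y. Wang and N. Si. Causal estimation of share-induced engagement with flywheel effects. \emph{KDD}, 2026. arXiv:2607.10820.
\bibitem{jeunen} O. Jeunen. A simple model to estimate sharing effects in social networks. arXiv:2409.12203, 2024.
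\bibitem{farias} V. Farias, A. Li, T. Peng and A. Zheng. Markovian interference in experiments. \emph{NeurIPS}, 2022.
\bibitem{fatemi} Z. Fatemi, J. Pouget-Abadie and E. Zheleva. Cascade-based randomization for inferring causal effects under diffusion interference. arXiv:2405.12340, 2024.
\bibitem{aronow} P. M. Aronow and C. Samii. Estimating average causal effects under general interference, with application to a social network experiment. \emph{Ann. Appl. Stat.}, 11, 2017.
\bibitem{ugander} J. Ugander, B. Karrer, L. Backstrom and J. Kleinberg. Graph cluster randomization: network exposure to multiple universes. \emph{KDD}, 2013.
\bibitem{cortez} M. Cortez, M. Eichhorn and C. L. Yu. Staggered rollout designs enable causal inference under interference without network knowledge. \emph{NeurIPS}, 2022.
\bibitem{kandiros} V. Kandiros, C. Harshaw and F. S\"avje. A design-based minimax theory for network experiments. arXiv:2608.04909, 2026.
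\bibitem{karwa} V. Karwa and E. M. Airoldi. Minimax designs and estimators for causal inference under network interference. arXiv:2611.08560, 2026.
\bibitem{gleich} A. Gleich, E. Laber and A. Volfovsky. Adaptive policy learning under unknown network interference. arXiv:2605.11191, 2026.
\bibitem{rhee} C.-H. Rhee and P. W. Glynn. Unbiased estimation with square root convergence for SDE models. \emph{Oper. Res.}, 63, 2015.
\bibitem{robins} J. M. Robins, A. Rotnitzky and L. P. Zhao. Analysis of semiparametric regression models for repeated outcomes in the presence of missing data. \emph{J. Amer. Statist. Assoc.}, 90, 1995.
\bibitem{ghost} G. A. Johnson, R. A. Lewis and E. I. Nubbemeyer. Ghost ads: improving the economics of measuring online ad effectiveness. \emph{J. Marketing Res.}, 54, 2017.
\bibitem{good} I. J. Good and G. H. Toulmin. The number of new species, and the increase in population coverage, when a sample is increased. \emph{Biometrika}, 43, 1956.
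\bibitem{chen} L. H. Y. Chen and A. R\"ollin. Stein couplings for normal approximation. arXiv:1003.6039, 2010.
\bibitem{barbour} A. D. Barbour, N. Ross and Y. Wen. Central moment inequalities using Stein's method. arXiv:1802.10225, 2018.
\bibitem{hawkes} A. G. Hawkes and D. Oakes. A cluster process representation of a self-exciting process. \emph{J. Appl. Probab.}, 11, 1974.
\bibitem{hu} Y. Hu and S. Wager. Off-policy evaluation in partially observed Markov decision processes under sequential ignorability. \emph{Ann. Statist.}, 51, 2023.
\bibitem{last} G. Last and M. Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.
\bibitem{gill} R. D. Gill and B. Y. Levit. Applications of the van Trees inequality: a Bayesian Cram\'er--Rao bound. \emph{Bernoulli}, 1, 1995.
\end{thebibliography}

\appendix
\section{Proofs}
\label{sec:proofs}

Throughout, $M:=1/(1-c)$. The triples $x=(\cT^T_r,\cT^C_r,L_r)$ form a Poisson process $\eta$ with a finite intensity measure $\nu$. We use two standard facts about Poisson processes \cite[Chapters 4 and 18]{last}. The \emph{Mecke formula} states that, for $G\ge0$,
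\[
\E\sum_{x_1,\dots,x_k\in\eta\text{ distinct}}G(x_1,\dots,x_k,\eta)=\int\E\,G(x_1,\dots,x_k,\eta+\delta_{x_1}+\dots+\delta_{x_k})\,d\nu^k .
\]
The \emph{Poincar\'e inequality} states that $\Var F(\eta)\le\int\E\{F(\eta+\delta_x)-F(\eta)\}^2\nu(dx)$ for square-integrable $F$.

Applying the Mecke formula to successive generations gives the \emph{spine decomposition}. In the expectation of a sum over the depth-$\ell$ views $v\in\cF^a$, the tree containing $v$ may be replaced by the path from the root to $v$, with an independent version-$a$ cascade started at each of its $\ell+1$ views. Each such cascade is dominated by a Poisson$(c)$ Galton--Watson tree. The tree of $v$ therefore has mean size at most $(\ell+1)M$, and the generation of $v$ has mean size at most $1+c+\dots+c^\ell\le M$.

Finally, let $\bar\lambda_\ell=\sum_j\lambda^a_{j\ell}$. The sequence $\bar\lambda_\ell/c^\ell$ is nonincreasing, so it is negatively correlated with any nondecreasing $f\ge0$ under the geometric law $(1-c)c^\ell$. Since $\sum_\ell\bar\lambda_\ell\le nB$, this gives
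\begin{equation}\label{eq:depth}
\E\sum_{v\in\cF^a}f(|v|)\le nB(1-c)\sum_{\ell\ge0}c^\ell f(\ell).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:implied}]
The third condition gives Assumption~\ref{as:stable}(1). The first two give $\lambda^a_{j0},\lambda^a_{j1}\le B_0$. For $d\ge1$, the fourth gives $\lambda^a_{j,d+1}\le\sum_i\lambda^a_{id}\max_kd^{s,a}_{ijk}\le c\max_i\lambda^a_{id}$. Hence $\lambda^a_{jd}\le B_0c^{d-1}$ for $d\ge1$, and both claims follow by summation.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:static}]
Some version $a$ is given to at most $n/2$ users with probability at least $1/2$. Let $k=\lceil\log(2nB)/\log(2/c)\rceil$. Choose $N=\lfloor n/(k+1)\rfloor$ disjoint ordered chains of $k+1$ users uniformly at random. The first user of each chain has total discovery intensity $B$. Under version $a$ each link of a chain has strength $c$, and nothing else is shared. In a second model, the last link of each chain has strength $0$. Both models lie in $\mathcal P_n(c,B)$, and their effects differ by $\Delta=NBc^k/n\ge Bc^k/(2k+2)$ for large $n$.

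Couple the models so that the logs differ only if a view occurs at the end of a chain. Given an assignment with at most $n/2$ users in $a$, this has probability at most $NB(c/2)^k\le1/2$. The logs thus agree with probability at least $1/4$. On that event the two squared errors sum to at least $\Delta^2/2$, so the maximal risk is at least $\Delta^2/16$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weights}]
By \eqref{eq:switch} and induction on depth, every view of $P$ occurs and is displayed in $C$ if and only if $L_r\le D_r(P)$ for all $r$. On this event, $r\in\mathcal N(P)$ if and only if $L_r=D_r(P)$, because the observed cascade agrees with $\cT^T_r$ at depth $L_r$. This proves the product formula.

Since $\PP(L=d)=s_d/(d+1+\eps)$, we have for $p\ge1$
\begin{equation}\label{eq:wp}
\E\,w_d(L)^p=1+\frac{\eps}{d+\eps}\big\{(d+1+\eps)^{p-1}-1\big\}.
\end{equation}
Thus $\E w_d=1$ and $\E w_d^2=1+\eps$ for finite $d$. If $d<d'\le\infty$, then $w_dw_{d'}=w_d$, which has mean $1$. The budgets are independent given the forests, and the moment identities follow.
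\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Identity \eqref{eq:unbiased} follows from \eqref{eq:flow} for $a=T$ and from Proposition~\ref{prop:weights} for $a=C$. We bound the treated variance through a second-moment identity for Poisson trees, and the control variance by counting the cascades that touch two chains at the same depth.

\emph{Treatment arm.} The variables $\one\{L\ge\ell\}/s_\ell$ have covariances $\min(\ell,\ell')/\eps$. Hence
\[
\Var(\widehat S_r\mid\cT^T_r)=\frac{M^2}{\eps}\sum_{k\ge0}Q_{rk}^2,\qquad
Q_{rk}:=\sum_{\ell\ge k}(Z_{r,\ell+1}-cZ_{r\ell})=\sum_{v\in\cT^T_r}\phi_k(|v|),
\]
where $\phi_k(t)=(1-c)\one\{t>k\}-c\one\{t=k\}$. A sum over a Poisson process has variance equal to its expected sum of squares, so
\begin{equation}\label{eq:varT}
n^2\Var(\widehat\IS^T)=\E\sum_r\widehat S_r^2\le\E\sum_r|\cT^T_r|^2+\frac{M^2}{\eps}\sum_{k\ge0}\E\sum_rQ_{rk}^2 .
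\end{equation}

For a view $u\in\cF^T$, let $m_u(t)$ be the conditional expected number of depth-$t$ views in the subtree of $u$. Then $m_u(|u|)=1$, and $m_u(t+1)\le c\,m_u(t)$ for $t\ge|u|$. For bounded $\phi$, let $G_u$ be the sum of $\phi(|v|)$ over that subtree. Its conditional mean is $\Psi(u)=\sum_tm_u(t)\phi(t)$. The children $u'$ of $u$ form a Poisson process, so $\E[G_u^2\mid u]=\Psi(u)^2+\E[\sum_{u'}G_{u'}^2\mid u]$. Iterating, with a remainder that vanishes geometrically, gives
\begin{equation}\label{eq:second}
\E\sum_rG_r^2=\E\sum_{u\in\cF^T}\Psi(u)^2 .
\end{equation}
For $\phi\equiv1$ we have $\Psi\le M$. The argument applies to either version, so
\begin{equation}\label{eq:size2}
\E\sum_r|\cT^a_r|^2\le nBM^2 .
\end{equation}

Now take $\phi=\phi_k$, write $\Psi_k$ for the corresponding mean, and let $d=|u|$. If $k<d$, then $\Psi_k(u)=(1-c)\sum_tm_u(t)\in[0,1]$. If $k\ge d$, then $\Psi_k(u)=(1-c)\sum_{t>k}m_u(t)-c\,m_u(k)\in[-1,0]$. Therefore
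\[
\sum_k\Psi_k(u)^2\le\sum_{k<d}\Psi_k(u)-\sum_{k\ge d}\Psi_k(u)=\sum_{t\ge d}m_u(t)\{c+(1-c)(2d-t)\}.
\]
Sum over $u$ and take expectations. A view of depth $t$ lies in the subtree of exactly one view of each depth $d=0,\dots,t$, and $\sum_{d=0}^t(2d-t)=0$. By \eqref{eq:second} and \eqref{eq:depth},
\[
\sum_k\E\sum_rQ_{rk}^2\le c\,\E\sum_{v\in\cF^T}(|v|+1)\le c\,nBM .
\]
Substituting this and \eqref{eq:size2} into \eqref{eq:varT} proves the first variance bound.

\emph{Control arm.} For share-induced views $v,v'\in\cF^C$, define
\[
\Lambda(v,v'):=\nu\{x:D_x(P_v)=D_x(P_{v'})<\infty\}.
\]
The set $P_v$ has at most $|v|$ viewers, so $\Lambda(v,v')\le B|v|$. By the Mecke formula, the roots other than those of $v$ and $v'$ contribute a Poisson$(\Lambda)$ count to $K(P_v,P_{v'})$. This gives a factor $e^{\eps\Lambda}$ in the second moment.

If $v$ and $v'$ have the same root, that root contributes $1$ to $K$. Otherwise, the root of $v$ has $D(P_v)=0$, so it contributes only if it touches $P_{v'}$ itself. The same holds with $v$ and $v'$ exchanged. Let $k(v,v')\in\{0,1,2\}$ be the total contribution of these two roots. By the Mecke formula, the expected number of ordered pairs with different roots is $(n\IS^C)^2$. Proposition~\ref{prop:weights} now yields
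\begin{align*}
n^2\Var(\widehat\IS^C)&=\E\sum_{\text{same root}}(1+\eps)e^{\eps\Lambda}+\E\sum_{\text{different roots}}\big\{(1+\eps)^{k}e^{\eps\Lambda}-1\big\}\\
&\le\E\sum_{\text{same root}}2e^{\eps B|v|}+\E\sum_{\text{different roots}}\eps(2k+\Lambda)e^{\eps B|v|}.
\end{align*}

Fix the path to $v$, with $|v|=\ell$, and take the expected sum over $v'$. By the spine decomposition, there are at most $(\ell+1)M$ views with the same root in expectation. For any user $j$, the expected number of $v'$ such that $j$ is a viewer in $P_{v'}$ is at most $BM$. Hence the expected sum of $k(v,v')$ is at most $(\ell+1)BM$.

The expected sum of $\Lambda(v,v')$ is at most the expected number of triples $(u,u',v')$ of the following kind. The views $u$ and $u'$ lie in the same generation of one tree of an independent copy of $\cF^T$, the user $i(u)$ is a viewer in $P_v$, and $i(u')$ is a viewer in $P_{v'}$. In expectation there are at most $\ell B$ choices of $u$, then $M$ choices of $u'$ by the spine decomposition, and then $BM$ choices of $v'$.

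In total, $v$ contributes at most $(\ell+1)e^{\eps B\ell}M(2+2\eps B+\eps B^2M)$. Applying \eqref{eq:depth} and $\sum_\ell(\ell+1)\rho^\ell=(1-\rho)^{-2}$ with $\rho=ce^{\eps B}$ proves the second variance bound.

For $B\ge1$ and $\eps=(1-c)/(2B)$, we have $\rho\le\sqrt c\le1-(1-c)/2$. The two bounds are then at most $3B^2M^4$ and $14B^2M^2$, and $(\sqrt3+\sqrt{14})^2<30$.
\end{proof}

The inference results rest on a lemma about local statistics. Let $\eta$ be any Poisson process with finite intensity $\nu$, whose points $x$ carry nonempty sets $U(x)\subseteq\{1,\dots,n\}$. Assume that
\begin{equation}\label{eq:sparse}
\max_j\int\one\{j\in U(x)\}\,|U(x)|^k\,\nu(dx)\le K_k\qquad\text{for all }k\ge1,
\end{equation}
with $K_k$ independent of $n$. Two users are adjacent if both belong to $U(x)$ for some $x\in\eta$. Let $\cB_R(j)$ be the ball of radius $R$ around $j$, and let $\eta_{j,R}$ consist of the points whose set meets $\cB_R(j)$. A family $Y=(Y_j)$ is \emph{$R$-local} if each $Y_j$ is a function of $\eta_{j,R}$. Write $\|Y\|_p^p=n^{-1}\sum_j\E|Y_j|^p$.

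\begin{lemma}[Local statistics]\label{lem:local}
Fix $R$. Every moment of $|\cB_R(j)|$ is bounded uniformly in $j$ and $n$. Let $Y$ be $R$-local, and put $W=n^{-1/2}\sum_j(Y_j-\E Y_j)$.
\begin{enumerate}
\item For $p>2$, we have $\Var W\le C\|Y\|_p^2$, where $C$ depends only on $p$, $R$ and $(K_k)$.
\item If $\|Y\|_p=O(1)$ for some $p>1$, then $n^{-1/2}W\xrightarrow{p}0$.
\item If $\|Y\|_p=O(1)$ for some $p>2$, then $\E e^{\mathrm itW}-e^{-t^2\Var(W)/2}\to0$ uniformly for bounded $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a fixed set $A$, the event $\{\cB_R(j)=A\}$ is determined by the points that meet $A$. Hence, given $\eta_{j,R}$, the points that avoid $\cB_R(j)$ form a Poisson process with the restricted intensity.

Put $\Xi_R(j)=1+\sum_{x\in\eta_{j,R}}|U(x)|$, which bounds both $|\eta_{j,R}|$ and $|\cB_{R+1}(j)|$. Given $\eta_{j,R}$, the increment $\Xi_{R+1}-\Xi_R$ is compound Poisson, and its $k$th cumulant is at most $K_k\Xi_R$. Likewise $\Xi_0-1$ has $k$th cumulant at most $K_k$. By induction, all moments of $\Xi_R(j)$ are uniformly bounded.

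Let $\eta'$ be an independent copy of $\eta$. A tilde will refer to the superposition $\eta+\eta'$, with points labeled by their source. It satisfies \eqref{eq:sparse} with constants $2K_k$.

(1) Let $J_x$ be the set of users within distance $R$ of $U(x)$. This set is the same in $\eta$ and in $\eta+\delta_x$, and adding $x$ changes $Y_j$ only if $j\in J_x$. The Poincar\'e and Cauchy--Schwarz inequalities give
\[
n\Var W\le2\int\E\Big[|J_x|\sum_{j\in J_x}\big\{Y_j(\eta+\delta_x)^2+Y_j(\eta)^2\big\}\Big]\nu(dx).
\]
By the Mecke formula, the first term is an expected sum over $x\in\eta$, and the second is an expected sum over $x\in\eta'$. For such $x$, the condition $j\in J_x$ implies $x\in\widetilde\eta_{j,R}$ and $J_x\subseteq\widetilde\cB_{2R+1}(j)$. Thus $n\Var W\le2\sum_j\E[Y_j^2\,\widetilde\Xi_{2R}(j)^2]$, and H\"older's inequality finishes the proof.

(2) Truncate $Y_j$ at a level $\kappa$. The bounded part obeys the law of large numbers by (1). The remainder has $\|\cdot\|_1$-norm $O(\kappa^{1-p})$.

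(3) Apply (1), with an exponent in $(2,p)$, to $Y_j\one\{|Y_j|>\kappa\}$. Its contribution to $W$ tends to zero in $L^2$ as $\kappa\to\infty$, uniformly in $n$. We may therefore assume that the $Y_j$ are uniformly bounded and centered.

Let $\eta^j$ consist of the points of $\eta$ that avoid $\cB_R(j)$ and the points of $\eta'$ that meet it, where the ball is computed in $\eta$. By the first paragraph, $\eta^j$ is independent of $\eta_{j,R}$. Hence $W^j:=W(\eta^j)$ is independent of $Y_j$. Put $\Delta_j=\sqrt n\,(W-W^j)$. Only users in $\widetilde\cB_{2R+1}(j)$ contribute to $\Delta_j$. So $\Delta_j$ has bounded moments, and $(Y_j\Delta_j)$ is $(3R+1)$-local for the superposition.

The average $n^{-1}\sum_jY_j\Delta_j$ has mean $\Var W$, and its variance is $O(1/n)$ by (1). For $\varphi(t)=\E e^{\mathrm itW}$, Taylor expansion gives
\begin{align*}
\varphi'(t)&=\frac{\mathrm i}{\sqrt n}\sum_j\E\big[Y_j(e^{\mathrm itW}-e^{\mathrm itW^j})\big]
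=-t\,\E\Big[e^{\mathrm itW}\frac1n\sum_jY_j\Delta_j\Big]+O(n^{-1/2})\\
&=-t\Var(W)\varphi(t)+O(n^{-1/2}),
\end{align*}
uniformly for bounded $t$. Since $\varphi(0)=1$, integrating this equation proves the claim.
\end{proof}

\begin{proof}[Proofs of Theorems~\ref{thm:clt} and~\ref{thm:ra}]
We write each estimator as an average of local statistics, bound a moment of order above two, and apply Lemma~\ref{lem:local} to the estimator and to its variance estimator.

First, $\E[X^a(P)\mid\cF^T,\cF^C]=1$ in both arms, and M\"obius inversion gives $\sum_{\emptyset\ne S\subseteq R^a_j}\xi^a_j(S)=f^a_j(R^a_j)$. Also $\sum_S|\xi^a_j(S)|\le3^{|R^a_j|}$, which is integrable because $|R^a_j|$ is Poisson. Hence \eqref{eq:RA} is unbiased.

\emph{Step 1: locality.} Let $U(x)$ be the set of viewers in the two trees of $x$, and let $|x|$ be the sum of their sizes. The size $G$ of a Poisson$(c)$ Galton--Watson tree has an exponential moment, so we can choose $\vartheta>0$ with $\E e^{\vartheta G}\le e^\beta$. The two trees are independent given the root. The spine decomposition therefore gives
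\begin{equation}\label{eq:expmom}
\int\one\{j\in U(x)\}e^{\vartheta|x|}\nu(dx)\le\sum_a\sum_d\lambda^a_{jd}e^{\beta(d+2)}\le2e^{2\beta}B_1 .
\end{equation}
This implies \eqref{eq:sparse}.

Give each term of an estimator an \emph{owner}: the viewer of $r$ in \eqref{eq:IST}, the viewer of $v$ in \eqref{eq:ISC}, and $j$ in \eqref{eq:RA}. Let $Y_j$ be the sum of the terms owned by $j$, and let $\bar Y_j$ be the sum of their absolute values. Each arm's estimator equals $n^{-1}\sum_jY_j$, and $Y$ is $1$-local.

\emph{Step 2: moments.} We show in each case that $\|\bar Y\|_p=O(1)$ for some $p>2$. Put $B_2=(3+1/\beta)B_1$, so that $\sum_d(d+3)\lambda^T_{jd}\le B_2$. We use the identity $\E\prod_{x\in\eta}g(x)=\exp\int(g-1)\,d\nu$ for $g\ge1$.

For $\widehat\IS^T$, we have $|\widehat S_r|\le C|\cT^T_r|^2$ with $C=C(c,\eps)$. So $\bar Y_j$ is compound Poisson, with bounded cumulants by \eqref{eq:expmom}.

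For $\widehat\IS^C$, let $2<q\le3$. By \eqref{eq:wp} and the mean value theorem, $\E w_d^q\le1+\eps(q-1)(d+2)^{q-2}$. H\"older's inequality gives
\[
(q-1)\sum_d(d+2)^{q-2}\lambda^T_{jd}\le b_q:=(q-1)B^{3-q}B_2^{q-2}.
\]
The root of $v$ contributes a factor $\E w_0^q\le4$ to the $q$th moment of $X^C(P_v)$. The other roots together contribute at most $e^{\eps b_q|v|}$. Since $b_q\to B$ as $q\downarrow2$, we can fix $q$ with $ce^{\eps b_q}<1$. Then \eqref{eq:depth} gives $\E\sum_vX^C(P_v)^q=O(n)$. Now $\bar Y_j\le N_j\{\sum_{v:i(v)=j}X^C(P_v)^q\}^{1/q}$, where $N_j$ is the number of views by $j$ in $\cF^C$. All moments of $N_j$ are bounded by \eqref{eq:expmom}. H\"older's inequality gives the claim for each $p\in(2,q)$.

For $\widehat{\mathrm{RA}}^a$, take $p=3$ and $\eps_0=\min\{1,\vartheta/B_2\}$. Condition on both trees of every root in $R^a_j$. The other points form an independent Poisson process. For $S\subseteq R^a_j$, the conditional third moment of $X^a(P^a_S)$ is at most $\prod_{r\in R^a_j}g^a_r$, where
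\[
g^T_r=(1+|\cT^T_r|/\eps)^2,\qquad g^C_r=(|\cT^T_r|+3)\,e^{\eps B_2|\cT^C_r|}.
\]
For $a=T$ this follows from $h_r+1\le|\cT^T_r|$. For $a=C$ it follows from $\E w_d^3\le1+\eps(d+3)$: a root in $R^C_j$ contributes at most $|\cT^T_r|+3$, and all other roots together contribute at most $e^{\eps B_2|P^C_S|}$. Minkowski's inequality gives $\E\bar Y_j^3\le\E\prod_{r\in R^a_j}27g^a_r$. This is bounded by \eqref{eq:expmom}, because $g^a_r\le Ce^{\vartheta|x|}$ for the point $x$ of $r$.

Parts (1) and (3) of Lemma~\ref{lem:local}, applied to the difference of the two arms, now give the variance bound and asymptotic normality.

\emph{Step 3: variance estimation.} For $\widehat\IS^T$, the estimator $\widehat V^T$ is unbiased by the equality in \eqref{eq:varT}. It is consistent by Lemma~\ref{lem:local}(2), since $\widehat S_r^2\le C|\cT^T_r|^4$.

Consider \eqref{eq:Vhat}. Each term $I$ is determined by the trees of the roots in $P_I$, and two closed sets are disjoint exactly when they have no root in common. The Mecke formula therefore gives
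\[
\E\sum_{P_I\cap P_J=\emptyset}\xi_I\xi_JX^a(P_I\cup P_J)=\E\sum_{P_I\cap P_J=\emptyset}\xi_I\xi_J=\Big(\E\sum_I\xi_I\Big)^2 .
\]
All sums converge absolutely because $\E\sum_I|\xi_I|<\infty$. Hence $\widehat V^a$ is unbiased.

The expression in braces in \eqref{eq:Vhat} lies between $0$ and $X^a(P_I)X^a(P_J)$. It vanishes unless $P_I$ and $P_J$ share a root, or $a=C$ and $\mathcal N(P_I)\cap\mathcal N(P_J)\ne\emptyset$. In either case the two owners are within distance $3$. Grouping by the owner of $I$ gives $n\widehat V^a=n^{-1}\sum_jV_j$, where $V$ is $4$-local and $|V_j|\le\bar Y_j\sum_{j'\in\cB_3(j)}\bar Y_{j'}$. For $1<q<p/2$, convexity and $2yy'\le y^2+y'^2$ give
\[
\sum_j|V_j|^q\le\sum_j|\cB_3(j)|^{q-1}\sum_{j'\in\cB_3(j)}\frac{\bar Y_j^{2q}+\bar Y_{j'}^{2q}}2\le\sum_j\bar Y_j^{2q}|\cB_6(j)|^q .
\]
By H\"older's inequality, $\|V\|_q=O(1)$. Lemma~\ref{lem:local}(2) gives $n(\widehat V^a-\E\widehat V^a)\xrightarrow{p}0$. Finally, $\se$ is at most the sum of the two arms' standard deviations. Hence $\widehat\se\ge\se-o_p(n^{-1/2})$, and the coverage statement follows.
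\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimax}]
For the stated $\eps$ and $c$ close to $1$, we have $\eps\le1$ and $1-ce^{\eps B}=1-c^{\sqrt{1-c}}\ge(1-c)^{3/2}$. Theorem~\ref{thm:upper} gives $n\Var(\widehat\IS^T)\le(1+o(1))B^2M^4$ and $n\Var(\widehat\IS^C)=O(M^3)$ as $c\uparrow1$, uniformly in $n$. This proves the upper bound in \eqref{eq:minimax}.

The lower bound has five steps. We first build a layered model in which treated cascades visit only a hidden set of users. Next we show that a root-$n$ design must hold out some of these users, since it would otherwise fail on control cascades that could arrive later. This limits the number of treated views in each layer. The van Trees inequality turns that limit into \eqref{eq:lower}, which we then evaluate as $c\uparrow1$.

Fix $c$ and $B$, and suppose that $K:=\liminf_nn\mathcal R_n(c,B)$ is finite. We work along a subsequence, with rollouts and estimators $\widehat\tau$ whose maximal risk is $(K+o(1))/n$.

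\emph{Step 1: the layered model.} Fix $q\in(0,c)$, $b\in(0,B)$, $\zeta\in(0,1)$, an integer $H\ge1$, real numbers $e_0,\dots,e_{H-1}$, and $U>0$. Take disjoint sets of users $V_0,\dots,V_H$ of sizes $N_\ell=\lfloor n(1-q)q^\ell\rfloor$. Give the users independent hidden marks $A_j\sim\mathrm{Bernoulli}(\zeta)$. For $u\in[-U,U]$, put
\[
\theta_\ell=q+\frac{ue_\ell}{\sqrt n},\qquad \sigma_\ell=\frac1{\zeta N_\ell}\sum_{j\in V_\ell}A_j .
\]
Choose the unit of time so that the discovery window contains $[0,H+2]$. Each $j\in V_0$ discovers content 1 with total intensity $bA_j$, uniformly on $(0,1/(H+1))$. This content is not shared under $C$. Under $T$, a view in $V_\ell$ with $\ell<H$ has a Poisson number of children at each $j\in V_{\ell+1}$, with mean $\theta_\ell A_j/(\zeta N_{\ell+1})$. The lags are uniform on $(1,1+1/(H+1))$, so all views in $V_\ell$ occur during $(\ell,\ell+1)$. The effect in this model is
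\[
\tau_n(u,A)=\frac{b\zeta N_0\sigma_0}{n}\sum_{d=1}^H\prod_{\ell<d}\theta_\ell\sigma_{\ell+1}.
\]
The event $G_n=\{\max_\ell|\sigma_\ell-1|\le n^{-1/4}\}$ has probability tending to one. On $G_n$, each view has at most $q+o(1)$ expected children and each user has at most $b+o(1)$ expected views. So the model lies in $\mathcal P_n(c,B)$ for large $n$. Also $\Var_A\tau_n=O(1/n)$, since $\tau_n$ is a polynomial with bounded coefficients in the bounded averages $\sigma_\ell$.

Until the end of Step 3, $u$ is fixed and probabilities include the randomness of $A$. Let $S_\ell$ be the number of views in $V_\ell$, and let $Y_\ell$ be the number of those displayed in $T$. Call a user \emph{reached} if they viewed content 1. Let $g_\ell$ be the fraction of $V_\ell$ that is reached and still in $C$ at time $H+1$. Put
\[
y_\ell=\frac{Y_\ell}{\zeta N_\ell},\qquad x_0=b,\qquad x_{\ell+1}=\frac{\theta_\ell Y_\ell}{\zeta N_{\ell+1}}=(1+o(1))y_\ell,\qquad p(x)=\zeta(1-e^{-x}).
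\]
Given the history up to time $\ell$, the users of $V_\ell$ have independent marks and independent Poisson$(x_\ell A_j)$ numbers of views. Since switches are permanent, $Y_\ell\le S_\ell-g_\ell N_\ell$. By the law of large numbers and induction on $\ell$, the reached fraction of $V_\ell$ is $p(x_\ell)+o_p(1)$, and
\begin{equation}\label{eq:balance}
y_\ell\le x_\ell-g_\ell/\zeta+o_p(1),\qquad x_\ell\le b+o_p(1).
\end{equation}

Let $\cH$ consist of the design's randomness and the log up to time $H+1$. The versions are functions of these data. So the likelihood of $A$ is proportional to $\prod_\ell\prod_{j\in V_\ell}A_j^{n_j}e^{-x_\ell A_j}$, where $n_j$ counts the views of $j$ and $0^0=1$. In particular, \emph{the marks remain independent given $\cH$}, however the design adapts.

\emph{Step 2: holdouts are necessary.} We claim that, for each $\ell<H$,
\begin{equation}\label{eq:holdout}
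g_\ell\ge\Gamma(x_\ell)-o_p(1),\qquad \Gamma(x):=\frac{p(x)^2}{p(x)+(1-c)/c}.
\end{equation}
Suppose not. Then, for some $\delta>0$ and along a subsequence, $(x_\ell,g_\ell)$ lies with probability bounded away from zero in the compact set $\mathcal K=\{0\le x\le B,\ 0\le g\le\Gamma(x)-\delta\}$. For real $\alpha$, define
\[
J_\alpha(x,g)=g\alpha^2+\frac{\{1-p(x)\alpha\}^2}{1-p(x)} .
\]
On $\mathcal K$ we have $p>0$ and $\min_\alpha J_\alpha=g/\{p^2+g(1-p)\}$. This minimum is less than $c$ exactly when $g<\Gamma(x)$. The open sets $\{J_\alpha<c_0\}$, with $\alpha\in\mathbb R$ and $0<c_0<c$, therefore cover $\mathcal K$. Take a finite subcover and a further subsequence. We obtain fixed $\alpha$ and $c_0<c$ for which $\PP(J_\alpha(x_\ell,g_\ell)<c_0)$ is bounded away from zero.

Define $h(1)=\alpha$ and $h(0)=(1-\zeta\alpha)/(1-\zeta)$, so that $\E h(A_j)=1$. For $j\in V_\ell$, the posterior mean $\bar h_j=\E[h(A_j)\mid\cH]$ equals $\alpha$ if $j$ is reached, and equals $\{1-p(x_\ell)\alpha\}/\{1-p(x_\ell)\}$ otherwise. Since $1-p\ge1-\zeta$,
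\[
\widehat J:=\frac1{N_\ell}\sum_{j\in V_\ell}\bar h_j^2\,\one\{j\text{ is in $C$ at time }H+1\}\le J_\alpha(x_\ell,g_\ell)+o_p(1).
\]
Hence there are $c_1\in(0,c)$ and $\delta_1>0$ such that $\PP(\widehat J\le c_1)\ge\delta_1$ for large $n$ in the subsequence.

We now add a second content, which is active only after time $H+1$. This does not change the joint law of $(A,\cH)$, so it does not change $h$, $c_1$ or $\delta_1$. Fix an integer $k\ge1$ and a number $t\ge0$. Independently of everything else, choose $\lfloor N_\ell/(k+1)\rfloor$ disjoint ordered chains $\kappa=(j_1,\dots,j_{k+1})$ in $V_\ell$ uniformly at random. User $j_1$ discovers content 2 during $(H+1,H+2)$, with total intensity $b'=(B-b)/2$. This content is not shared under $T$. Under $C$, the first $k-1$ links of the chain have strength $c$, and the last has strength
\[
\frac c2\Big(1+\frac{t\,h_\kappa}{\sqrt n}\Big),\qquad h_\kappa:=\prod_{s=1}^kh(A_{j_s}).
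\]
The lags have any fixed density. On $G_n$ and for large $n$, the enlarged model lies in $\mathcal P_n(c,B)$. Let $\PP_t$ be the resulting law, averaged over marks and chains. By the law of large numbers, the effect satisfies
\begin{equation}\label{eq:shift}
\sqrt n\,\{\GTE-\tau_n(u,A)+a_n\}=-tD_k+o_p(1),\qquad D_k:=\frac{b'(1-q)q^\ell c^k}{2(k+1)},
\end{equation}
where $a_n$ is deterministic and does not depend on $t$.

To compare $\PP_t$ with $\PP_0$, we give the statistician extra data. Reveal $\cH$, the chains, and the all-control cascades of content 2 as far as $j_k$. Their joint law does not depend on $t$, and the last two are independent of $(A,\cH)$. Let $W_\kappa$ be the number of these views at $j_k$. It has mean $b'c^{k-1}$ and a finite second moment that does not depend on $n$.

Call a chain \emph{intact} if $j_1,\dots,j_k$ are all in $C$ at time $H+1$. For intact chains, also reveal the control children of the views at $j_k$. A chain that is not intact never delivers content 2 to its last user, because switches are permanent. The actual log is therefore a function of the revealed data.

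Given $\cH$ and the chains, the variables $h_\kappa$ are independent, with means $\prod_{s\le k}\bar h_{j_s}$. On an intact chain, the number of final children is sufficient for $th_\kappa$. Given $A$, it is Poisson with mean $\frac c2W_\kappa(1+th_\kappa/\sqrt n)$. Under Poisson$(\lambda)$, the likelihood ratios of Poisson$(\lambda(1+a))$ and Poisson$(\lambda(1+a'))$ have a product with mean $e^{\lambda aa'}$. Let $h'_\kappa$ be an independent posterior copy of $h_\kappa$. By the bound $\mathrm{KL}\le\log(1+\chi^2)$ and Hoeffding's lemma, the chain contributes at most
\[
\log\E\exp\Big(\frac{cW_\kappa t^2}{2n}h_\kappa h'_\kappa\Big)\le\frac{cW_\kappa t^2}{2n}\prod_{s\le k}\bar h_{j_s}^2+O\Big(\frac{W_\kappa^2}{n^2}\Big)
\]
to the conditional Kullback--Leibler divergence. By Maclaurin's inequality, the average of $\one\{\kappa\text{ intact}\}\prod_{s\le k}\bar h_{j_s}^2$ over a uniformly random chain is at most $\widehat J^k$. Summing over chains and averaging over the chains and the $W_\kappa$ gives
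\[
\mathrm{KL}\big(\PP_t(\cdot\mid\cH)\,\big\|\,\PP_0(\cdot\mid\cH)\big)\le t^2D_k\widehat J^k+O(1/n),
\]
where the error term is uniform in $\cH$.

Choose $t^2=1/(4D_kc_1^k)$. On $\{\widehat J\le c_1\}$, the divergence is at most $1/2$ for large $n$. By Pinsker's inequality, the conditional total variation distance is then at most $1/2$. So the two error probabilities of any test of $\PP_0$ against $\PP_t$ sum to at least $\delta_1/2$.

On the other hand, consider the test that compares $\sqrt n(\widehat\tau-\E\tau_n+a_n)$ with $-tD_k/2$. Use \eqref{eq:shift}, the risk bound on $G_n$, $\Var_A\tau_n=O(1/n)$ and Chebyshev's inequality. They show that its errors sum to at most $C/(tD_k)^2+o(1)$, with $C$ independent of $k$. But $(tD_k)^2=D_k/(4c_1^k)\to\infty$ as $k\to\infty$, because $c_1<c$. A large fixed $k$ gives a contradiction, which proves \eqref{eq:holdout}.

\emph{Step 3: treated views are scarce.} Put $\gamma=(1-c)/(c\zeta)$ and $p_0=1-e^{-x}$. The function
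\[
\psi(x):=x-\frac{\Gamma(x)}{\zeta}=x-\frac{p_0^2}{p_0+\gamma}=(x-p_0)+\frac{\gamma p_0}{p_0+\gamma}
\]
is continuous, increasing and positive for $x>0$. Let $\bar z_0=b$ and $\bar z_{\ell+1}=\psi(\bar z_\ell)$. By \eqref{eq:balance}, \eqref{eq:holdout} and induction, $y_\ell\le\bar z_{\ell+1}+o_p(1)$. The variable $Y_\ell$ is at most the number of views in $V_\ell$ under global treatment, so $\E Y_\ell^2=O(n^2)$ uniformly in $u$. Uniform integrability gives, for each $u$ and $\ell<H$,
\begin{equation}\label{eq:scarce}
\limsup_n\E Y_\ell/n\le\zeta(1-q)q^\ell\bar z_{\ell+1}.
\end{equation}

\emph{Step 4: the information bound.} Fix $A$ in $G_n$. The likelihood ratio of $u$ against $0$ is $\prod_{\ell<H}(\theta_\ell/q)^{S_{\ell+1}}\exp\{-(\theta_\ell-q)\sigma_{\ell+1}Y_\ell\}$. Given the history up to time $\ell+1$, the count $S_{\ell+1}$ is Poisson$(\theta_\ell\sigma_{\ell+1}Y_\ell)$. The score is thus a sum of martingale differences, and the Fisher information is
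\[
I_n(u,A)=\frac1n\sum_{\ell<H}e_\ell^2\,\sigma_{\ell+1}\,\E[Y_\ell\mid A]/\theta_\ell .
\]
Let $\varpi$ be the prior with density $U^{-1}\cos^2(\pi u/2U)$ on $[-U,U]$. Its Fisher information is $\pi^2/U^2$. The van Trees inequality \cite{gill} states that
\[
\int\E[(\widehat\tau-\tau_n)^2\mid A]\,d\varpi\ge\frac{\big(\int\partial_u\tau_n\,d\varpi\big)^2}{\int I_n\,d\varpi+\pi^2/U^2}.
\]
Uniformly on $G_n$ and in $u$, we have $\sqrt n\,\partial_u\tau_n\to\sum_\ell e_\ell\beta_\ell$, where $\beta_\ell=b\zeta(q^\ell-q^H)$. Put $\iota_\ell=\zeta(1-q)q^{\ell-1}\bar z_{\ell+1}$. By \eqref{eq:scarce} and the reverse Fatou lemma, the average of $\int I_n\,d\varpi$ over $A$, conditional on $G_n$, is at most $\sum_\ell e_\ell^2\iota_\ell+o(1)$. For each $n$, choose an $A$ in $G_n$ at which the integral is at most this average. Then
\[
K\ge\frac{(\sum_\ell e_\ell\beta_\ell)^2}{\sum_\ell e_\ell^2\iota_\ell+\pi^2/U^2}.
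\]
Take $e_\ell=\beta_\ell/\iota_\ell$ and let $U\to\infty$ to get $K\ge\sum_{\ell<H}\beta_\ell^2/\iota_\ell$. Next let $q\uparrow c$, $b\uparrow B$ and $\zeta\uparrow1$, so that $\bar z_\ell\to z_\ell$. Finally let $H\to\infty$. Monotone convergence gives \eqref{eq:lower}.

\emph{Step 5: the limit $c\uparrow1$.} Now $\gamma=(1-c)/c\to0$, and $z_{\ell+1}=\psi(z_\ell)\le z_\ell$. By convexity, $x-p_0\le\varrho x$ on $[0,B]$, where $\varrho=1-(1-e^{-B})/B<1$. Thus $z_{\ell+1}\le\varrho z_\ell+\gamma$. It follows that $z_\ell\le C_B\gamma$ for all $\ell\ge\ell_0$, for some $\ell_0=O(\log(1/\gamma))$. For $0<x\le C_B\gamma$ and small $\gamma$,
\[
\frac1{\psi(x)}-\frac1x=\frac{p_0^2}{x\{\gamma x+p_0(x-p_0)\}}\ge\frac{(1-x/2)^2}{\gamma+x^2/2}=\frac{1-o(1)}{\gamma},
\]
uniformly in $x$. Hence $1/z_\ell\ge(1-o(1))(\ell-\ell_0)/\gamma$ for $\ell\ge\ell_0$. Since $c^{\ell_0}\to1$, the right-hand side of \eqref{eq:lower} is at least
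\[
(1-o(1))\,\frac{B^2}{1-c}\cdot\frac{c^{\ell_0}}{\gamma}\cdot\frac{c}{(1-c)^2}=(1-o(1))\frac{B^2}{(1-c)^4}.
\]
Together with the upper bound, this proves \eqref{eq:minimax}.
\end{proof}

\end{document}
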